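\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title[A short construction for a fission-death system]
{A short construction of the evolution of states of an infinite
fission-death system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite population of particles in $\R^d$ is considered, in which
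every particle splits in two at a constant rate and dies at a rate
increased by competition. Kozitsky and Tana\'s proved that the
correlation function of a sub-Poissonian state has a unique global
evolution, along which it remains the correlation function of such a
state. We give a short and elementary proof of this theorem. A fission
step and a death step are applied alternately to the infinite
configuration, and one integral inequality yields both the convergence
of this scheme and the uniqueness. We also show that a summability
condition on the dispersal kernel, which the original proof uses but
does not list among its assumptions, cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Posing}

Spatial populations whose members reproduce independently tend to form
clusters, since relatives stay close to each other. A basic question is
whether local competition suppresses this effect. For an infinite
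population, one asks whether the dynamics exists for all times within
the class of sub-Poissonian states, that is, of states whose correlation
functions obey Ruelle's bound $k^{(n)}\le\varkappa^n$. For the
Bolker-Pacala model, this was proved by Kondratiev and Kozitsky
\cite{KK}; see also \cite{F,KKa}. Kozitsky and Tana\'s \cite{KT,KT2}
extended the result to a model in which a particle is replaced by two
displaced descendants.

The proof in \cite{KT} has three stages. First, the equation for the
correlation functions is solved on a short time interval by means of a
sun-dual semigroup and a perturbation series. Second, the solution is
shown to be the correlation function of a state. For this, the finite
system is constructed by the perturbation theory of stochastic
semigroups, three cut-offs are introduced, evolutions in several
auxiliary spaces are matched, and the cut-offs are removed. Third, the
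solution is continued to all times with the help of comparison
statements. We are not aware of another proof.

In this article, the order is reversed. We begin with approximations
that are states of the infinite system by construction and that satisfy
the required bound at all times. It then remains to show that they
converge. No semigroup theory, finite system, spatial cut-off or
continuation of the solution is needed.

\subsection{The overview}

Let $\Gamma$ be the set of locally finite subsets of $\R^d$. The model
is given by the generator
\begin{align}\label{L}
(LF)(\gamma)&=\sum_{x\in\gamma}
 \Big(m(x)+\sum_{y\in\gamma\setminus x}a(x-y)\Big)
 \big[F(\gamma\setminus x)-F(\gamma)\big]\\
&\quad+\sum_{x\in\gamma}\int b(x|y_1,y_2)
 \big[F(\gamma\setminus x\cup\{y_1,y_2\})-F(\gamma)\big]\,dy_1dy_2,
 \notag
\end{align}
where $m$ is the mortality, $a$ is the competition kernel and $b$ is the
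fission kernel. At the level of correlation functions, it leads to an
equation $\dot k_t=L^\Delta k_t$. The result, Theorem \ref{thm} below,
is \cite[Theorem 4.1]{KT}. We derive it from two lemmas.
\begin{itemize}
\item[1.] Fix a small $h>0$. Let each particle split with probability
proportional to $h$, and then let each particle survive with probability
$\exp(-h\times\text{its death rate})$. The first operation spoils
Ruelle's bound by the exponential of a sum over pairs, and the second
one cancels this factor. Together they act on correlation functions as
$1+hL^\Delta+O(h^2)$. This is Lemma \ref{step}.
\item[2.] Approximate solutions that have the same initial value and
obey a common Ruelle bound are close to each other. This is Lemma
\ref{comp}. It gives the convergence as $h\to0$ and the uniqueness.
\end{itemize}

The closest precedent for the first item is the work of Finkelshtein,
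Kondratiev, Kutoviy and Zhizhina \cite{FKKZ,FKK}. They approximate the
continuum Glauber dynamics by Markov chains, whose steps act as
contractions in one Banach space under a small-activity condition.
Alternating two parts of a generator is the Lie-Trotter device \cite{T},
and deducing convergence from consistency and stability is the principle
of \cite{LR}. The inequality (\ref{stab}) below, and its use to absorb
the quadratic part of the birth term into the death term, come from
\cite{KK,KT}. The iteration that ends the proof of Lemma \ref{comp} is
of Ovsyannikov's type, see \cite{Fi}. The point added here is that the
splitting propagates Ruelle's bound with no error term.

\section{Preliminaries and the Model}

\subsection{Measures and functions on configuration spaces}

We equip $\Gamma$ with the $\sigma$-field generated by the counts
$|\gamma\cap\Lambda|$, with $\Lambda\subset\R^d$ compact. A \emph{state}
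is a probability measure $\mu$ on $\Gamma$. We write
$\mu(F)=\int F\,d\mu$, and $\mu^\Lambda$ for the law of
$\gamma\cap\Lambda$.

Let $\Gamma_0$ be the set of finite configurations. A function $G$ on
$\Gamma_0$ is a sequence of symmetric functions $G^{(n)}$ on $(\R^d)^n$,
$n\ge0$, called its \emph{components}. The Lebesgue-Poisson measure
$\lambda$ and the associated pairing are given by
\[
\int G\,d\lambda=G(\varnothing)+\sum_{n\ge1}\frac1{n!}
\int G^{(n)}\,dx_1\cdots dx_n,\qquad \pair{G}{k}=\int Gk\,d\lambda .
\]
Relations between functions on $\Gamma_0$ are understood
$\lambda$-almost everywhere. From the definition of $\lambda$, for
$H\ge0$,
\begin{equation}\label{minlos}
\int\sum_{\xi\subset\eta}H(\eta\setminus\xi,\xi)\,\lambda(d\eta)
=\iint H(\eta,\xi)\,\lambda(d\eta)\lambda(d\xi).
\end{equation}
Put $(KG)(\gamma)=\sum_{\eta\Subset\gamma}G(\eta)$, where the sum is
over finite subsets. A state $\mu$ has \emph{correlation function}
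$k_\mu$ if $\mu(KG)=\pair{G}{k_\mu}$ for all measurable $G\ge0$.
Equivalently, the sum of any $f(x_1,\dots,x_n)\ge0$ over the ordered
$n$-tuples of distinct points of $\gamma$ has mean
$\int fk_\mu^{(n)}dx_1\cdots dx_n$. By (\ref{minlos}), we then have
\begin{equation}\label{camp}
\int\sum_{\eta\Subset\gamma}\ \sum_{\xi\Subset\gamma\setminus\eta}
H(\eta,\xi)\,\mu(d\gamma)
=\iint H(\eta,\xi)\,k_\mu(\eta\cup\xi)\,\lambda(d\eta)\lambda(d\xi).
\end{equation}

For $\alpha\in\R$ and $n\ge0$, set
\[
\|k\|_{\alpha,n}=\esssup_{|\eta|\le n}e^{-\alpha|\eta|}|k(\eta)|,\qquad
\|k\|_\alpha=\sup_n\|k\|_{\alpha,n},\qquad
\K_\alpha=\{k:\|k\|_\alpha<\infty\}.
\]
A limit, derivative or integral is called \emph{componentwise} if it is
taken in the norm of each $L^\infty((\R^d)^n)$ separately. A state is
\emph{sub-Poissonian}, written $\mu\in\mathcal P_{\exp}(\Gamma)$, if it
has a correlation function in some $\K_\alpha$.

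Let $B_{\rm bs}$ consist of the bounded measurable $G$ that have
finitely many nonzero components, each with compact support. Define
\[
\K^\star_\alpha=\{k\in\K_\alpha:\ k(\varnothing)=1,\
\pair{G}{k}\ge0\text{ for all }G\in B_{\rm bs}\text{ with }KG\ge0\}.
\]
Every correlation function in $\K_\alpha$ clearly lies in
$\K_\alpha^\star$. The converse is a known fact, see
\cite[Theorems 6.1, 6.2 and Remark 6.3]{KKu}. It translates Theorem
\ref{thm} into a statement about measures and is not used in the proof
of that theorem.

\begin{proposition}\label{real}
Each $k\in\K^\star_\alpha$ is the correlation function of exactly one
state.
\end{proposition}

\subsection{The model}

\begin{assumption}\label{ass}
The entries of (\ref{L}) have the following properties.
\begin{itemize}
\item[(i)] The functions $m$ and $a$ are nonnegative, measurable and
bounded, and $a$ is integrable. We write $m_*=\inf m$, $m^*=\sup m$,
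$a^*=\sup a$ and $\langle a\rangle=\int a\,dx$.
\item[(ii)] The measure $b(x|y_1,y_2)\,dy_1dy_2$ is the translate by
$(x,x)$ of a fixed finite measure, which is symmetric in $y_1,y_2$ and
has mass $\langle b\rangle$.
\item[(iii)] The dispersal kernel
$\beta(y_1-y_2)=\int b(x|y_1,y_2)\,dx$ is a bounded function.
\item[(iv)] There exist $\omega>0$ and $\upsilon\ge0$ such that
\begin{equation}\label{stab}
\omega E^b(\eta)\le V(\eta):=\upsilon|\eta|+E^a(\eta),
\qquad\eta\in\Gamma_0,
\end{equation}
where
\[
E^a(\eta)=\sum_{x\in\eta}\sum_{y\in\eta\setminus x}a(x-y),\qquad
E^b(\eta)=\sum_{x\in\eta}\sum_{y\in\eta\setminus x}\beta(x-y).
\]
\end{itemize}
\end{assumption}

The measure in (ii) may be singular, as it is in the Bolker-Pacala model
\begin{equation}\label{BP}
b(x|y_1,y_2)=\tfrac12\big(\delta(x-y_1)+\delta(x-y_2)\big)
\beta(y_1-y_2).
\end{equation}
In that case the notation is read as follows. The measure
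$b(x|y_1,y_2)\,dx\,dy_1dy_2$ has the marginals $\langle b\rangle dx$,
$\langle b\rangle dy_1$ and $\beta(y_1-y_2)\,dy_1dy_2$. Its
disintegrations with respect to $dy_1$ and $dy_1dy_2$ are denoted by
$b(x|y_1,y_2)\,dx\,dy_2$ and $b(x|y_1,y_2)\,dx$. Their masses are
$\langle b\rangle$ and $\beta(y_1-y_2)$. Integration against them
respects equality almost everywhere, because the $x$-marginal is
absolutely continuous.

In \cite{KT}, item (iv) is not assumed but derived. The next statement,
proved in Appendix \ref{appA}, shows that Assumption \ref{ass} covers
that setting.

\begin{proposition}\label{cubes}
Suppose that $a(x)\ge a_*$ for $|x|\le r$, with $a_*,r>0$, and that
\begin{equation}\label{dri}
\sum_j\sup_{x\in E_j}\beta(x)<\infty
\end{equation}
for some partition of $\R^d$ into equal cubes $E_j$. Then, for each
$\upsilon\in(0,a_*]$, there is $\omega>0$ for which (\ref{stab}) holds.
\end{proposition}

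\begin{remark}
Condition (\ref{dri}) is absent from \cite[Assumption 1]{KT}, but it is
the first step of the derivation of (\ref{stab}) there, see
\cite[(A.1)]{KT}. Appendix \ref{appB} shows that the theorem becomes
false if this condition is simply omitted.
\end{remark}

\section{The Evolution of States: Posing}

\subsection{The operators}

Put $M(\eta)=\sum_{x\in\eta}m(x)$ and
$w_\eta(x)=\sum_{y\in\eta}a(y-x)$. The operator $L^\Delta$ is the sum of
a death part and a fission part,
\begin{align}
(L^\Delta_{\rm d}k)(\eta)&=-\big(M(\eta)+E^a(\eta)\big)k(\eta)
 -\int w_\eta(x)k(\eta\cup x)\,dx,\label{Ld}\\
(L^\Delta_{\rm f}k)(\eta)&=-\langle b\rangle|\eta|k(\eta)
 +2\sum_{y_1\in\eta}\iint k(\eta\setminus y_1\cup x)\,
 b(x|y_1,y_2)\,dx\,dy_2\label{Lf}\\
&\quad+\sum_{y_1\in\eta}\sum_{y_2\in\eta\setminus y_1}
 \int k(\eta\setminus\{y_1,y_2\}\cup x)\,b(x|y_1,y_2)\,dx.\notag
\end{align}
Its relation to $L$ is checked in the proof of Corollary \ref{cor}.
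Estimating term by term, we get, for $|\eta|\le n$,
\begin{equation}\label{basic}
e^{-\alpha|\eta|}\big|(L^\Delta k)(\eta)+V(\eta)k(\eta)\big|
\le e^{-\alpha}E^b(\eta)\|k\|_{\alpha,n}+C_\alpha n\|k\|_{\alpha,n+1},
\end{equation}
where
$C_\alpha=m^*+\upsilon+3\langle b\rangle+\langle a\rangle e^\alpha$. The
first term on the right bounds the double sum in (\ref{Lf}), and the
second one bounds everything else.

The functions $V$, $E^b$ and
$\Psi(\eta):=M(\eta)+E^a(\eta)+\langle b\rangle|\eta|$ are bounded by a
multiple of $|\eta|^2$. Hence, by (\ref{basic}), $L^\Delta$ is
continuous with respect to componentwise convergence, and it is a
bounded operator from $\K_{\alpha'}$ to $\K_\alpha$ whenever
$\alpha'<\alpha$. For such $\alpha'$, we also have
\[
\K_{\alpha'}\subset\mathcal D^\Delta_\alpha
:=\{k\in\K_\alpha:\Psi k\in\K_\alpha\},
\]
which is the domain given to $L^\Delta$ in $\K_\alpha$ in \cite{KT}.

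\subsection{The statements}

Let Assumption \ref{ass} hold. Set
\[
c_0=\max\{0,\ \langle b\rangle+\upsilon-m_*\},
\]
and fix any $c>0$ with $c\ge c_0$.

\begin{theorem}\label{thm}
Let $\mu_0\in\mathcal P_{\exp}(\Gamma)$. Take any
$\alpha_0\ge-\log\omega$ with $k_{\mu_0}\in\K_{\alpha_0}$, and put
$\alpha_t=\alpha_0+ct$. Then there is exactly one map
$[0,\infty)\ni t\mapsto k_t\in\K_{\alpha_t}$ such that $k_0=k_{\mu_0}$
and, for every $T>0$:
\begin{itemize}
\item[(i)] the map
$[0,T)\ni t\mapsto k_t\in\K_{\alpha_t}\subset\mathcal D^\Delta_{\alpha_T}$
is continuous, and continuously differentiable on $(0,T)$, in the norm
of $\K_{\alpha_T}$;
\item[(ii)] $\dot k_t=L^\Delta k_t$ for $t\in(0,T)$.
\end{itemize}
For all $t\ge0$, this map satisfies $k_t\in\K^\star_{\alpha_t}$ and
\begin{equation}\label{bound}
0\le k_t(\eta)\le\|k_0\|_{\alpha_0}\,e^{(\alpha_0+c_0t)|\eta|}.
\end{equation}
\end{theorem}

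In particular, $k_t$ stays in $\K_{\alpha_0}$ if
$m_*\ge\langle b\rangle+\upsilon$, as in \cite[Remark 7.3]{KT}. For a
continuous and compactly supported $\theta:\R^d\to(-1,0]$, put
\[
e_\theta(\eta)=\prod_{x\in\eta}\theta(x),\qquad
F^\theta(\gamma)=(Ke_\theta)(\gamma)=\prod_{x\in\gamma}(1+\theta(x)).
\]

\begin{corollary}\label{cor}
Each $k_t$ is the correlation function of a unique
$\mu_t\in\mathcal P_{\exp}(\Gamma)$, and:
\begin{itemize}
\item[1.] $\mu_t^\Lambda(\Psi)<\infty$ for all compact $\Lambda$ and
$t\ge0$;
\item[2.] for each $\theta$ as above, the function
$t\mapsto\mu_t(F^\theta)$ is continuous on $[0,\infty)$ and continuously
differentiable on $(0,\infty)$, with
\begin{equation}\label{FP}
\frac d{dt}\mu_t(F^\theta)=\pair{e_\theta}{L^\Delta k_t}
=\mu_t(LF^\theta)=\lim_{\Lambda\uparrow\R^d}\mu_t^\Lambda(LF^\theta).
\end{equation}
\end{itemize}
\end{corollary}

\begin{remark}
The Fokker-Planck equation is stated with $\mu_t(LF^\theta)$ in
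\cite{KT2}. In \cite[Corollary 4.2]{KT}, it is written with
$\mu_t^\Lambda(LF^\theta)$ for one compact $\Lambda$ containing the
support of $\theta$. The two agree if $a$ and $b$ have finite range and
$\Lambda$ is large. In general the limit in (\ref{FP}) is needed, since
particles outside $\Lambda$ compete with those in the support of
$\theta$ and send descendants there.
\end{remark}

\section{The Evolution in Discrete Time}

\subsection{The statement}

Let $0<h\le1/(1+\langle b\rangle)$, and let $\gamma$ be a random
configuration with law $\mu$. We transform it in two steps.

\emph{Fission.} Independently of the others, each $x\in\gamma$ is kept
with probability $1-h\langle b\rangle$, and is replaced by a pair
$y_1,y_2$ with probability $h\,b(x|y_1,y_2)\,dy_1dy_2$. The resulting
one or two particles form the \emph{family} $\xi_x$. Let $\gamma'$ be
the collection of the particles of all families.

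\emph{Death.} Given $\gamma'$, each $x\in\gamma'$ is kept, independently
of the others, with probability
\[
\exp\Big(-hm(x)-h\sum_{y\in\gamma'\setminus x}a(x-y)\Big)\in[0,1].
\]
Let $\gamma''$ be the set of the particles kept, and let $P_h\mu$ be its
law.

\begin{lemma}\label{step}
Let $\mu$ have correlation function $k\in\K_\alpha$, where
$\alpha\ge-\log\omega$. Then $P_h\mu$ is a state, and it has a
correlation function $k''$ such that
\begin{itemize}
\item[(a)] $\|k''\|_{\alpha+c_0h}\le\|k\|_\alpha$;
\item[(b)] $k''=k+hL^\Delta k+O(h^2)$.
\end{itemize}
\end{lemma}

Here $O(h^q)$ denotes a function whose $n$-th component is, for every
$n$, at most a constant times $h^q$ in absolute value. The constant
depends only on $n$, the model, $\alpha$ and an upper bound for
$\|k\|_\alpha$. Its growth in $n$ will play no role.

\subsection{The proof}

We first compute the correlation function of $\gamma'$. Introduce the
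measures
\begin{align*}
p(dx|y_1)&=(1-h\langle b\rangle)\,\delta_{y_1}(dx)
 +2h\Big(\int b(x|y_1,y_2)\,dy_2\Big)dx,\\
p(dx|y_1,y_2)&=2h\,b(x|y_1,y_2)\,dx,
\end{align*}
whose masses are $1+h\langle b\rangle$ and $2h\beta(y_1-y_2)$. By the
definition of $\xi_x$ and the symmetry of $b$, for $j=1,2$ and $f\ge0$,
\begin{equation}\label{family}
\int\E\sum_{\substack{y_1,\dots,y_j\in\xi_x\\ \text{distinct}}}
f(x,y_1,\dots,y_j)\,dx
=\iint f(x,y_1,\dots,y_j)\,p(dx|y_1,\dots,y_j)\,dy_1\cdots dy_j .
\end{equation}
Consider the sum of a nonnegative function over the ordered $n$-tuples
of distinct particles of $\gamma'$. Each tuple determines a partition of
$\{1,\dots,n\}$ according to families. If there are $s$ blocks, each of
size one or two, they have distinct parents $x_1,\dots,x_s\in\gamma$.
Fix the partition and take the expectation. Given $\gamma$, the families
of distinct parents are independent. Averaging over $\gamma$ turns the
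sum over the parents into an integral against
$k^{(s)}(x_1,\dots,x_s)\,dx_1\cdots dx_s$. Applying (\ref{family}) in
each variable $x_i$ and summing over the partitions, we find that
$\gamma'$ has the correlation function
\begin{equation}\label{cluster}
k'(\eta)=\sum_{\{\zeta_1,\dots,\zeta_s\}}
\int k^{(s)}(x_1,\dots,x_s)\prod_{i=1}^sp(dx_i|\zeta_i).
\end{equation}
The sum is over the partitions of $\eta$ into singletons and pairs. This
is the usual moment formula for a cluster process, cf.\
\cite[Sect.~6.3]{DVJ}. The computation counts particles with
multiplicity and does not presuppose that $\gamma'\in\Gamma$. Its case
$n=1$ shows that $\gamma'$ is almost surely locally finite, and its case
$n=2$ shows that no two particles coincide. Thus
$\gamma',\gamma''\in\Gamma$ almost surely.

A partition with $j$ pairs has $s=|\eta|-j$ blocks. Its term in
(\ref{cluster}) is therefore at most
\[
\|k\|_\alpha\,e^{\alpha|\eta|}(1+h\langle b\rangle)^{|\eta|}
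\prod_{\text{its pairs }\{y_1,y_2\}}2he^{-\alpha}\beta(y_1-y_2).
\]
A partition is determined by its set of pairs. Summing over all sets of
pairs, disjoint or not, and using $1+z\le e^z$, we obtain
\begin{align}\label{fbound}
k'(\eta)&\le\|k\|_\alpha\,e^{(\alpha+h\langle b\rangle)|\eta|}
\prod_{\{y_1,y_2\}\subset\eta}\big(1+2he^{-\alpha}\beta(y_1-y_2)\big)\\
&\le\|k\|_\alpha\exp\big((\alpha+h\langle b\rangle)|\eta|
+he^{-\alpha}E^b(\eta)\big).\notag
\end{align}
Moreover, each component of (\ref{cluster}) is a polynomial in $h$ with
bounded coefficients, and its constant term is $k$. In the coefficient
of $h$, the partition into singletons gives the first line of
(\ref{Lf}), and the partitions with exactly one pair give the second
line. Hence
\begin{equation}\label{fexp}
k'=k+hL^\Delta_{\rm f}k+O(h^2).
\end{equation}

We turn to the death step. For $\eta\Subset\gamma'$, put
$W=\sum_{x\in\gamma'\setminus\eta}w_\eta(x)$. Given $\gamma'$, all
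points of $\eta$ are kept with probability
$e^{-h(M(\eta)+E^a(\eta)+W)}$. So, for $G\ge0$,
\begin{equation}\label{thin}
\E\sum_{\eta\Subset\gamma''}G(\eta)\,e^{h(M(\eta)+E^a(\eta))}
=\E\sum_{\eta\Subset\gamma'}G(\eta)\,e^{-hW}.
\end{equation}
The right-hand side is at most $\pair{G}{k'}$. Hence $\gamma''$ has a
correlation function $k''\le e^{-h(M+E^a)}k'$, and (\ref{fbound}) gives
\[
k''(\eta)\le\|k\|_\alpha\exp\Big(\alpha|\eta|
+h\big[(\langle b\rangle-m_*)|\eta|+e^{-\alpha}E^b(\eta)-E^a(\eta)\big]
\Big).
\]
Since $e^{-\alpha}\le\omega$, the square bracket is at most $c_0|\eta|$
by (\ref{stab}). This proves (a).

By (\ref{camp}), for $i=1,2$ we have
$\E\sum_{\eta\Subset\gamma'}G(\eta)W^i=\pair{G}{J_i}$, where
\begin{align*}
J_1(\eta)&=\int w_\eta(x)k'(\eta\cup x)\,dx,\\
J_2(\eta)&=\int w_\eta(x)^2k'(\eta\cup x)\,dx
+\iint w_\eta(x)w_\eta(y)k'(\eta\cup\{x,y\})\,dx\,dy .
\end{align*}
Both functions are $O(1)$ by (\ref{fbound}), because
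$w_\eta\le a^*|\eta|$ and $\int w_\eta\,dx=\langle a\rangle|\eta|$.
Insert $1-hW\le e^{-hW}\le1-hW+h^2W^2$ in (\ref{thin}), with an
arbitrary $0\le G\in B_{\rm bs}$. This yields
\[
0\le e^{h(M+E^a)}k''-k'+hJ_1\le h^2J_2 .
\]
Each component of $M+E^a$ is bounded, so
$k''=k'+hL^\Delta_{\rm d}k'+O(h^2)$. Together with (\ref{fexp}), this
proves (b). \qed

\section{The Global Solution}

\subsection{A comparison statement}

\begin{lemma}\label{comp}
Let $u^j:[0,T]\to\K_\alpha$, $j\in\mathbb N$, be componentwise
continuous and piecewise continuously differentiable, with $u^j_0=0$ and
$\|u^j_t\|_\alpha\le R$ for all $j$ and $t$. Suppose that
$\varepsilon^j_t:=\dot u^j_t-L^\Delta u^j_t$ tends to zero as
$j\to\infty$, componentwise and uniformly in $t$. Then so does $u^j_t$.
\end{lemma}

\begin{proof}
Increasing $\alpha$ preserves the hypotheses, so we may assume that
$e^{-\alpha}\le\omega/2$. Then $e^{-\alpha}E^b\le V/2$ by (\ref{stab}).
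Each component of $V$ is bounded, and variation of constants gives
\[
u^j_t=\int_0^te^{-(t-s)V}
\big[L^\Delta u^j_s+Vu^j_s+\varepsilon^j_s\big]\,ds .
\]
Put $v^j_n(t)=\sup_{s\le t}\|u^j_s\|_{\alpha,n}$. We use (\ref{basic})
together with $V\ge0$ and $\int_0^tVe^{-(t-s)V}ds\le1$, and get
\[
v^j_n(t)\le\frac12v^j_n(t)+C_\alpha n\int_0^tv^j_{n+1}(s)\,ds
+T\sup_s\|\varepsilon^j_s\|_{\alpha,n}.
\]
All $v_n^j$ are bounded by $R$. By Fatou's lemma, the functions
$v_n=\limsup_jv^j_n$ satisfy
\[
v_n(t)\le2C_\alpha n\int_0^tv_{n+1}(s)\,ds,\qquad 0\le v_n\le R.
\]
Suppose that all $v_n$ vanish on $[0,t_0]$, which is true for $t_0=0$.
Iterating the last inequality $l$ times gives, for $n\ge1$ and
$t\in[t_0,T]$,
\[
v_n(t)\le R\binom{n+l-1}{l}\big(2C_\alpha(t-t_0)\big)^l
\le2^nR\,\big(4C_\alpha(t-t_0)\big)^l .
\]
Letting $l\to\infty$, we see that all $v_n(t)$ vanish for
$t\le t_0+1/(1+4C_\alpha)$. Finitely many such steps cover $[0,T]$.
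\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $l=0,1,\dots$, let $k^h_{lh}$ be the correlation function of
$P_h^l\mu_0$. Define $k^h_t$ for all $t\ge0$ by linear interpolation.
Each $k^h_t$ is the correlation function of a mixture of two states. By
Lemma \ref{step}(a) and induction on $l$,
\begin{equation}\label{hbound}
0\le k^h_t(\eta)\le\|k_0\|_{\alpha_0}\,e^{(\alpha_0+c_0(t+h))|\eta|}.
\end{equation}
Fix $T>0$ and put $\alpha=\alpha_0+c_0(T+1)$, so that
$\|k^h_t\|_\alpha\le\|k_0\|_{\alpha_0}$ for $t\le T$. Apply Lemma
\ref{step}(b) with this $\alpha$. For $t\le T$ with $lh<t<(l+1)h$, it
gives $k^h_t-k^h_{lh}=O(h)$ and
\begin{equation}\label{heq}
\dot k^h_t=L^\Delta k^h_{lh}+O(h)=L^\Delta k^h_t+O(h),
\end{equation}
with constants independent of $t$ and $h$. Thus Lemma \ref{comp} applies
to $u^j=k^{h_j}-k^{h'_j}$, for any sequences $h_j,h_j'\to0$. By Cauchy's
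criterion, $k^h_t$ has a componentwise limit $k_t$ as $h\to0$, uniformly
on every bounded time interval.

The bound (\ref{bound}) follows from (\ref{hbound}). The relations
$k^h_t(\varnothing)=1$ and $\pair{G}{k^h_t}\ge0$, for $G\in B_{\rm bs}$
with $KG\ge0$, also pass to the limit. Hence
$k_t\in\K^\star_{\alpha_t}$. Integrating (\ref{heq}) and letting
$h\to0$, we obtain, componentwise,
\begin{equation}\label{int}
k_t=k_0+\int_0^tL^\Delta k_s\,ds .
\end{equation}
Let $0<T'<T$ and $\alpha_{T'}<\alpha'<\alpha_T$. On $[0,T']$, the
function $k_s$ is bounded in $\K_{\alpha_{T'}}$, so $L^\Delta k_s$ is
bounded in $\K_{\alpha'}$. By (\ref{int}), $k_s$ is then Lipschitz
continuous in $\K_{\alpha'}$, so $L^\Delta k_s$ is continuous in
$\K_{\alpha_T}$. Therefore (\ref{int}) holds with a Riemann integral in
$\K_{\alpha_T}$, which proves (i) and (ii).

Finally, let $u$ be the difference of two maps with the same initial
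value that satisfy (i) and (ii). It is bounded in $\K_{\alpha_T}$ on
$[0,T']$, and Lemma \ref{comp} with $u^j=u$ and $\varepsilon^j=0$ shows
that $u=0$ there. Since $T'<T$ are arbitrary, the uniqueness follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The state $\mu_t$ is provided by Proposition \ref{real}. Item 1 holds
because $\Psi(\eta)$ is at most a multiple of $|\eta|^2$ and
$k_t^{(1)},k_t^{(2)}$ are bounded. The functional
$\pair{e_\theta}{\cdot}$ is bounded on each $\K_\alpha$, and
$\mu_t(F^\theta)=\pair{e_\theta}{k_t}$. This gives the regularity in
item 2 and the first equality in (\ref{FP}). Next, by (\ref{L}),
\[
(LF^\theta)(\gamma)=\sum_{x\in\gamma}g_1(x)F^\theta(\gamma\setminus x)
+\sum_{x\in\gamma}\sum_{y\in\gamma\setminus x}
g_2(x,y)F^\theta(\gamma\setminus\{x,y\}),
\]
with the integrable functions
\begin{align*}
g_1(x)&=-(m(x)+\langle b\rangle)\theta(x)
+\int\big[2\theta(y_1)+\theta(y_1)\theta(y_2)\big]
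b(x|y_1,y_2)\,dy_1dy_2,\\
g_2(x,y)&=-a(x-y)\big[\theta(x)+\theta(x)\theta(y)\big].
\end{align*}
Hence $LF^\theta$ is $\mu_t$-integrable, and by (\ref{camp}) its mean is
the absolutely convergent integral
\[
\int e_\theta(\eta)\Big[\int g_1(x)k_t(\eta\cup x)\,dx
+\iint g_2(x,y)k_t(\eta\cup\{x,y\})\,dx\,dy\Big]\lambda(d\eta).
\]
In each term, use (\ref{minlos}) to include in $\eta$ the variables that
occur as arguments of $\theta$. This produces the terms of (\ref{Ld})
and (\ref{Lf}), and proves the second equality in (\ref{FP}). Passing
from $\mu_t$ to $\mu_t^\Lambda$ multiplies $k_t$ by the indicator of
$\{\eta:\eta\subset\Lambda\}$. So the third equality follows by
dominated convergence in the same integral.
\end{proof}

\appendix

\section{The proof of Proposition \ref{cubes}}\label{appA}

The packing argument of \cite{KKa,KT} can be replaced by counting points
in cubes, as is customary for superstable interactions \cite{R}. Let
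$\rho=r/\sqrt d$. For $l\in\mathbb Z^d$, let $n_l$ be the number of
points of $\eta$ in $\rho(l+[0,1)^d)$, and let $\beta_l$ be the supremum
of $\beta$ over $\rho(l+(-1,1)^d)$. Each $E_j$ meets a bounded number of
the latter cubes, so $S:=\sum_l\beta_l$ is finite by (\ref{dri}). Since
$2n_ln_{l'}\le n_l^2+n_{l'}^2$, we have
\[
E^b(\eta)\le\sum_{l,l'}\beta_{l-l'}n_ln_{l'}\le S\sum_ln_l^2,
\qquad E^a(\eta)\ge a_*\sum_ln_l(n_l-1).
\]
If $\omega S\le\upsilon\le a_*$, it follows that
$\omega E^b(\eta)\le\upsilon\sum_ln_l^2\le\upsilon|\eta|+E^a(\eta)$.
\qed

\section{The role of the summability condition}\label{appB}

This appendix is not used above. Let $d=1$ and $m=0$, and let $a$ be the
indicator of $[-1/4,1/4]$. Let $b$ be given by (\ref{BP}), where $\beta$
is the indicator of
\[
\bigcup_{j\in\mathbb Z\setminus\{0\}}\big(j-4^{-|j|},\,j+4^{-|j|}\big).
\]
Both kernels are bounded and integrable, and $a=1$ near the origin. Thus
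\cite[Assumption 1]{KT} holds, whereas (\ref{dri}) does not.

\begin{proposition}
For this model and the Poisson initial state with $k_0\equiv1$, no map
$t\mapsto k_t\in\K^\star_{\alpha_t}$ satisfies (i) and (ii) of Theorem
\ref{thm}, whatever $\alpha_0$ and $c$ are.
\end{proposition}

\begin{proof}
Suppose that there is such a map. By Proposition \ref{real}, each $k_t$
is a correlation function. By (i), there is $\alpha\ge0$ such that
$k_t(\eta)\le e^{\alpha|\eta|}$ for all $t\le1/2$. Let $\mathbb A_n$ be
the set of $n$-point configurations in which $\beta(x-y)=1$ for any two
distinct points. It contains a neighborhood of $\{1,\dots,n\}$, so
$\lambda(\mathbb A_n)>0$. For $\eta\in\mathbb A_n$, we have
$E^a(\eta)=0$, and $w_\eta$ is the indicator of a set of measure $n/2$.
For the kernel (\ref{BP}), the first line of (\ref{Lf}) is nonnegative.
Hence, on $\mathbb A_n$,
\[
\dot k_t(\eta)\ge(n-1)\sum_{y\in\eta}k_t(\eta\setminus y)
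-\int w_\eta(x)k_t(\eta\cup x)\,dx .
\]
Put $D=2(\alpha+e^\alpha)$ and
$W=\sum_{x\in\gamma\setminus\eta}w_\eta(x)$. Then
\[
W\le Dn+e^{W-Dn}
=Dn+e^{-Dn}\sum_{\xi\Subset\gamma\setminus\eta}\ \prod_{x\in\xi}
\big(e^{w_\eta(x)}-1\big).
\]
Since $\int(e^{w_\eta}-1)\,dx\le n$, formula (\ref{camp}) gives, for
$t\le1/2$,
\[
\int w_\eta(x)k_t(\eta\cup x)\,dx
\le Dn\,k_t(\eta)+e^{(\alpha+e^\alpha-D)n}
=Dn\,k_t(\eta)+e^{-Dn/2}.
\]
For such $t$, the function $f_t(\eta)=e^{D|\eta|t}k_t(\eta)$ therefore
satisfies
\[
f_t(\eta)\ge\frac12+(n-1)\int_0^t\sum_{y\in\eta}f_s(\eta\setminus y)\,ds,
\qquad\eta\in\mathbb A_n .
\]
As $\eta\setminus y\in\mathbb A_{n-1}$, induction on $n\ge1$ yields
$f_t\ge n!\,t^{n-1}/2$ on $\mathbb A_n$. For $t=1/2$ and large $n$, this
contradicts $f_t\le e^{(\alpha+D)n}$.
\end{proof}

\end{document}
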